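\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rank}{rank}

\title{Typical ranks of order-three tensors from curves of rank-one matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for $(m-1)(n-1)+1\leq \ell\leq mn$, a Gaussian $m\times n\times \ell$ tensor has real rank $\ell$ or $\ell+1$ almost surely, and rank $\ell$ with positive probability. Earlier proofs use determinantal ideals or the General Position Theorem. Ours uses only linear algebra, the implicit function theorem, and the fact that a nonzero polynomial is nonzero almost everywhere. We also recover the description of the rank probabilities by real linear sections of the Segre variety.
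\end{abstract}

\maketitle

\section{Introduction}

A random complex tensor of a given format has one and the same rank almost surely. For a random real tensor, several ranks can occur with positive probability. This paper is about a range of formats $m\times n\times\ell$, with $2\leq m\leq n\leq \ell$, in which at most two do.

\begin{definition}
A random tensor in $\R^{m\times n\times \ell}$ is \emph{Gaussian} if it has independent standard normal entries. The \emph{typical ranks} of the format are the values that the rank of such a tensor takes with positive probability.
\end{definition}

Our purpose is to give an elementary proof of the following theorem. We do this in Section~\ref{sec:local}.

\begin{theorem}\label{main}
Let $(m-1)(n-1)+1\leq \ell\leq mn$. Every typical rank of real $m\times n\times \ell$ tensors belongs to $\{\ell,\ell+1\}$, and $\ell$ is a typical rank.
\end{theorem}

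The case $m=2$ is due to ten Berge and Kiers \cite{tBK99}. Sumi, Miyazaki and Sakata \cite[Theorem 8.1]{SMS17} proved the theorem for $m\geq 3$, building on an analysis of determinantal ideals and their real radicals. The work closest to ours is the geometric proof of Breiding, Eggleston and Rosana \cite{BER24}; see \cite{RSW24} for related results on Segre--Veronese varieties. In \cite{BER24} one rank-one matrix is adjoined to the span of the slices, and the enlarged space is shown to be spanned by rank-one matrices. That step combines the General Position Theorem, Bertini's theorem, the Zariski density of smooth real points, and the dominance of a map into a complex Grassmannian.

We keep from \cite{BER24} the idea of adjoining a rank-one matrix, and replace these four ingredients by one local computation. The implicit function theorem gives curves of rank-one matrices in the enlarged space, all passing through the adjoined matrix. Their Taylor coefficients span the space unless a certain determinant vanishes, and a monomial curve shows that this determinant is not the zero polynomial. The exponents of that curve come from the classical Kronecker substitution. That $\ell$ is typical follows from a standard Jacobian computation in the style of Terracini's lemma. We claim no novelty for this second part, whose complex counterpart is in \cite{CGG02}.

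The same curves help to decide which of the two ranks occurs. Write $\Sigma_{m,n}$ for the real \emph{Segre variety}, the set of real $m\times n$ matrices of rank one up to scaling. For a linear space $L$ of matrices, $L\cap\Sigma_{m,n}$ denotes the set of its rank-one elements up to scaling.

\begin{theorem}[\cite{BER24}]\label{prob}
Let $T\in\R^{m\times n\times\ell}$ be Gaussian and let $L$ be the span of its $m\times n$ slices. The following hold almost surely.
\begin{enumerate}
\item If $\ell=(m-1)(n-1)+1$, then $\rank(T)=\ell$ if and only if $\#(L\cap\Sigma_{m,n})\geq\ell$.
\item If $(m-1)(n-1)+1<\ell\leq mn$, then $\rank(T)=\ell$ if and only if $L\cap\Sigma_{m,n}\neq\emptyset$.
\end{enumerate}
\end{theorem}

By orthogonal invariance $L$ is uniform in the Grassmannian, so this gives the formulas for rank probabilities in \cite[Theorem 1.3]{BER24}. We close the paper in Section~\ref{sec:prob} with a proof of Theorem~\ref{prob}. That section is a supplement and is not used for Theorem~\ref{main}.

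\section{Preliminaries on Slices and Rank-One Matrices}

Throughout, we put
$$V:=\R^{m\times n},\qquad c:=(m-1)(n-1),\qquad k:=m+n-2,$$
so that $mn=1+k+c$. We identify a tensor $T$ with its tuple of slices $(T_1,\dots,T_\ell)\in V^\ell$, and we write $\langle\,\cdot\,\rangle$ for linear span. Gaussian measure and Lebesgue measure have the same null sets. We need the following standard description of rank; see \cite[Theorem 2.4]{Fri12}.

\begin{lemma}\label{slices}
We have $\rank(T)\leq r$ if and only if there are $r$ rank-one matrices whose span contains $T_1,\dots,T_\ell$.
\end{lemma}
\begin{proof}
The equation $T=\sum_{j=1}^r a_j\otimes b_j\otimes w_j$ says that $T_i=\sum_{j=1}^r (w_j)_i\,a_jb_j^\top$ for all $i$.
\end{proof}

We split off the first row and column of a matrix and write
$$[\alpha,z,B]:=\begin{pmatrix}\alpha&y^\top\\ x&B\end{pmatrix},\qquad \alpha\in\R,\quad z=(x,y)\in\R^{k},\quad B\in\R^{(m-1)\times(n-1)}=\R^c.$$
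Set $q(z):=xy^\top$. Then $[1,z,q(z)]$ has rank one for every $z$. The matrix units are denoted by $E_{\mu\nu}$, and $E:=E_{11}=[1,0,0]$.

\section{Local perspective on typical ranks}\label{sec:local}

\subsection{Curves of Rank-One Matrices}

Given $v\in\R^k$ and a linear map $\Lambda:\R^c\to\R^k$, consider the equation
\begin{equation}\label{fixed}
z=tv+\Lambda q(z).
\end{equation}
Since $q$ is quadratic, the derivative of $z-\Lambda q(z)$ at $z=0$ is the identity. By the analytic implicit function theorem, \eqref{fixed} has a unique analytic solution $z(t)$ near $t=0$ with $z(0)=0$. Expand $q(z(t))=\sum_{s\geq2}Q_st^s$. By \eqref{fixed}, we obtain the curve of rank-one matrices
\begin{equation}\label{curve}
[1,z(t),q(z(t))]=E+t\,[0,v,0]+\sum_{s\geq2}t^s\,[0,\Lambda Q_s,Q_s].
\end{equation}

\begin{lemma}\label{basis}
For almost all $(v,\Lambda)$, the coefficients $Q_2,\dots,Q_{c+1}$ form a basis of $\R^c$.
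\end{lemma}
\begin{proof}
Write $z(t)=\sum_{s\geq1}z_st^s$. Then $z_1=v$ and $z_s=\Lambda Q_s$ for $s\geq2$, while $Q_s$ is a quadratic polynomial in $z_1,\dots,z_{s-1}$. By induction, every $Q_s$ is a polynomial in $(v,\Lambda)$, and hence so is $\det(Q_2,\dots,Q_{c+1})$. It suffices to find one pair $(v,\Lambda)$ at which this determinant is nonzero.

Define $z(t)=(x(t),y(t))$ by
$$x_i(t)=t^{i}\quad(1\leq i\leq m-1),\qquad y_j(t)=t^{1+(m-1)(j-1)}\quad(1\leq j\leq n-1).$$
The entries $x_i(t)y_j(t)$ of $q(z(t))$ are $t^2,t^3,\dots,t^{c+1}$, each occurring once. Every coordinate of $z(t)$ is either $t$ or one of these entries. Thus $z(t)$ solves \eqref{fixed} for some $v$ and $\Lambda$ with entries in $\{0,1\}$. For this pair, $Q_2,\dots,Q_{c+1}$ are the $c$ matrix units.
\end{proof}

\begin{example}
For $m=n=3$, the monomial curve in this proof gives
$$[1,z(t),q(z(t))]=\left(\begin{array}{c|cc}1&t&t^3\\ \hline t&t^2&t^4\\ t^2&t^3&t^5\end{array}\right).$$
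The vector $v$ marks the two entries equal to $t$, and $\Lambda$ copies $t^2$ and $t^3$ from the lower right block to the border.
\end{example}

\begin{proposition}\label{span}
Let $\ell\geq c+1$. For almost all $(T_1,\dots,T_\ell)\in V^\ell$, the space $W:=\langle E,T_1,\dots,T_\ell\rangle$ is spanned by rank-one matrices.
\end{proposition}
\begin{proof}
Write $T_i=[\alpha_i,u_i,B_i]$. By Fubini's theorem, we may fix all $\alpha_i$ and $B_i$ and assume that $B_1,\dots,B_c$ is a basis of $\R^c$. The equations
$$u_i=\Lambda B_i\quad(i\leq c),\qquad u_i=v_i+\Lambda B_i\quad(i>c)$$
then define an invertible linear change of variables from $(u_1,\dots,u_\ell)$ to $(\Lambda,v_{c+1},\dots,v_\ell)$. So we may assume that the conclusion of Lemma~\ref{basis} holds for $(v_{c+1},\Lambda)$. In the new variables, $W$ is the span of
\begin{equation}\label{gens}
E,\qquad [0,v_i,0]\quad(i>c),\qquad [0,\Lambda B,B]\quad(B\in\R^c).
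\end{equation}

Let $S$ be the span of the rank-one matrices in $W$. For each $i>c$, the curve \eqref{curve} with $v=v_i$ lies in $W$, and therefore in $S$. Hence its Taylor coefficients lie in $S$. The coefficients of orders $0$ and $1$ are $E$ and $[0,v_i,0]$. For $i=c+1$, those of orders $2,\dots,c+1$ span all the matrices $[0,\Lambda B,B]$. Thus $S$ contains \eqref{gens}, and $S=W$.
\end{proof}

\subsection{The Two Possible Typical Ranks}

We first bound the typical ranks.

\begin{proof}[Proof of Theorem \ref{main} -- first part]
Since $\ell\leq mn$, the slices of $T$ are almost surely linearly independent. By Proposition~\ref{span}, they almost surely lie in the span of $\ell+1$ rank-one matrices. Lemma~\ref{slices} gives $\ell\leq\rank(T)\leq\ell+1$ almost surely.
\end{proof}

It remains to see that the lower bound is attained with positive probability.

\begin{proof}[Proof of Theorem \ref{main} -- second part]
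For $a_j\in\R^m$ and $b_j\in\R^n$ put $A_j:=a_jb_j^\top$, and let $G=(g_{ij})\in\R^{\ell\times\ell}$. The values of the polynomial map
$$\Phi(G,a,b):=\Big(\sum_{j=1}^\ell g_{ij}A_j\Big)_{i=1,\dots,\ell}\in V^\ell$$
have rank at most $\ell$. At $G=I$, varying $a_i$, $b_i$ or the $i$-th row of $G$ changes only the $i$-th slice. So the derivative of $\Phi$ there has image $D_1\times\dots\times D_\ell$, where
$$D_i=a_i\otimes\R^n+\R^m\otimes b_i+\langle A_1,\dots,A_\ell\rangle.$$

Fix $i$. We have $D_i=V$ when $A_i=E$ and the other $\ell-1\geq c$ matrices $A_j$ include all $E_{\mu\nu}$ with $\mu,\nu\geq2$. Hence some $mn\times mn$ minor of the generators of $D_i$ is a nonzero polynomial in $(a,b)$, and $D_i=V$ for almost all $(a,b)$. We can therefore choose $(a,b)$ with $D_i=V$ for every $i$. By the implicit function theorem, the image of $\Phi$ contains a nonempty open set. Almost every tensor in this set has rank exactly $\ell$, by the first part.
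\end{proof}

\section{Rank probabilities and linear sections}\label{sec:prob}

Let $X\subset V$ be the manifold of rank-one matrices. It has dimension $k+1$, and its tangent space at $A=ab^\top$ is $\tau(A):=a\otimes\R^n+\R^m\otimes b$. The manifold $\Sigma_{m,n}$ has dimension $k$. For the case $\ell=c+1$ of Theorem~\ref{prob} we need a form of the classical trisecant lemma (compare \cite[Proposition 2.6]{CC02}), which we prove directly.

\begin{lemma}\label{trisecant}
Let $2\leq r\leq c$. The tuples in $(\Sigma_{m,n})^r$ that have representatives $A_1,\dots,A_r\in X$ with $A_1+\dots+A_r\in X$ form a null set.
\end{lemma}
\begin{proof}
Put $R:=\tau(A_1)+\dots+\tau(A_r)$. We claim that $\dim R\geq k+r+1$ for almost all tuples. By considering a minor, it is enough to give one example. Note that $c\geq2$ forces $n\geq3$. Take $A_1=E$ and $A_2=E_{22}$, and let $A_3,\dots,A_r$ be distinct matrix units of the lower right block other than $E_{22}$ and $E_{23}$. Then $R$ contains $\tau(E)\oplus\langle A_2,\dots,A_r,E_{23}\rangle$, which has dimension $k+r+1$.

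Now consider the equation $A_1+\dots+A_r-A_0=0$ on the manifold of tuples $(A_0,\dots,A_r)\in X^{r+1}$ with $\|A_0\|=1$. The image of the derivative of the left-hand side contains $R$. So the solutions with $\dim R\geq k+r+1$ lie in countably many submanifolds of dimension at most
$$k+r(k+1)-(k+r+1)=rk-1.$$
Their image in the $rk$-dimensional manifold $(\Sigma_{m,n})^r$ is a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prob}]
We may assume $\dim L=\ell$. By Lemma~\ref{slices}, $\rank(T)=\ell$ if and only if $L$ has a basis of rank-one matrices. This proves both ``only if'' statements.

(1) Let $\ell=c+1$. We show that almost surely any $\ell$ distinct points of $L\cap\Sigma_{m,n}$ are linearly independent. If some are dependent, rescaling a minimal dependent subset gives independent $A_1,\dots,A_r\in L\cap X$ with $2\leq r\leq c$ and $A_1+\dots+A_r\in X$.

Consider the pairs consisting of an independent tuple in $(\Sigma_{m,n})^r$ and an $\ell$-dimensional space containing it. They form a Grassmann bundle over the set of independent tuples. As $mn-\ell=k$, this bundle has dimension $rk+(\ell-r)k=\ell k$, the same as the Grassmannian of $\ell$-dimensional subspaces of $V$. The pairs lying over the null set of Lemma~\ref{trisecant} form a null set. A smooth map between manifolds of equal dimension takes null sets to null sets, so the exceptional spaces $L$ have probability zero.

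(2) Let $\ell\geq c+2$. The group $H:=\mathrm{GL}_m(\R)\times\mathrm{GL}_n(\R)\times\mathrm{GL}_\ell(\R)$ acts on tensors and preserves rank. Every $T$ with $L\cap\Sigma_{m,n}\neq\emptyset$ lies in the image of
$$\Psi:H\times V^{\ell-1}\to V^\ell,\qquad (h,T_2,\dots,T_\ell)\mapsto h\cdot(E,T_2,\dots,T_\ell).$$
Let $\mathcal B$ be the Borel set of tensors of rank greater than $\ell$. By Proposition~\ref{span}, applied to $\ell-1$ slices, $\Psi^{-1}(\mathcal B)$ is a null set. The regular points of $\Psi$ are covered by countably many open sets $U$ on which $\Psi$ is, in suitable coordinates, the projection of a product of two balls onto a factor. By Fubini's theorem, each $\mathcal B\cap\Psi(U)$ is null. The critical values of $\Psi$ form a null set by Sard's theorem. Hence almost every tensor in the image of $\Psi$ has rank at most $\ell$.
\end{proof}

\end{document}
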